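\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bh}{\mathbf{h}}

\title[Bellman Equations Layered in Time]{Failure of the Evans--Krylov Estimate for Bellman Equations Layered in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider uniformly parabolic equations $u_t=H(t,D^2u)$ in which $H$ is convex in the Hessian and piecewise constant in time. For linear equations, and in one space dimension, the estimates for second derivatives do not depend on the layering. We show that this is false for convex equations in every dimension $d\ge2$. Given $\alpha>2/(3d-2)$, we construct a solution with smooth, compactly supported data whose gradient leaves every bounded set of $C^\alpha$ in finite time and whose Hessian is not in $L^p$ for large $p$. Thus neither the Evans--Krylov theorem nor the $W^{2,p}$ theory extends to convex operators that are only measurable in time. The singularity is assembled from thin transition layers, each of which is regular in its tangential direction.
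\end{abstract}

\maketitle

\section{Introduction}

Bellman equations describe the optimal control of diffusion processes \cite{K80}, and they are the main class of fully nonlinear equations with classical solutions. By the theorem of Evans \cite{E82} and Krylov \cite{K82}, bounded solutions of $u_t=F(D^2u)$ have H\"older continuous second derivatives if $F$ is convex and uniformly elliptic. Following Caffarelli \cite{C89}, Wang \cite{W92} obtained $C^{2,\alpha}$ and $W^{2,p}$ estimates for operators that oscillate little in $(t,x)$. Dong, Krylov and Li \cite{DKL} treated coefficients of vanishing mean oscillation; see also the monograph \cite{K18}. All of these results restrict the oscillation of the operator in time.

For linear equations no such restriction is needed. Both the Schauder estimates \cite{B69,L00} and the $W^{2,p}$ estimates \cite{K07} hold for coefficients that are merely measurable in time. This is an instance of a general feature of layered media: arbitrary dependence on one variable does no harm \cite{CKV,D12}. Nonlinear equations in one space dimension behave in the same way, because $u_{xx}$ then solves an equation in divergence form; see Kruzhkov \cite{Kr67}.

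The question of this paper is whether the same is true for
\begin{equation}\label{eq:main}
u_t=H(t,D^2u),\qquad H(t,0)=0,
\end{equation}
where $H(t,\cdot)$ is convex and uniformly elliptic, and $H$ is only measurable in $t$. This is the model case that any extension of the nonlinear theory to such coefficients has to cover. Solutions are known to be semiconvex in space, and they are $C^{1,\alpha_0}$ for some small $\alpha_0>0$ by the Krylov--Safonov theorem \cite{KS80}. To our knowledge, bounds on second derivatives have been neither proved nor disproved in any dimension $d\ge2$. The known singular solutions concern other situations: nonconvex operators \cite{NV08}, rough dependence on the space variables \cite{S22}, or regularity beyond $C^{2,\alpha}$ \cite{CS08}.

We answer the question in the negative for all $d\ge 2$. Theorem \ref{thm:main} gives an operator that is piecewise constant in time and a solution with smooth data for which the $C^{1,\alpha}$ and $W^{2,p}$ norms are infinite. Here $\alpha$ and $p$ are any prescribed numbers with
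\begin{equation}\label{eq:range}
\frac{2}{3d-2}<\alpha\le1,\qquad \frac{(d+2)(3d-2)}{3d-4}<p<\infty .
\end{equation}
In the plane this means $\alpha>1/2$ and $p>8$. Theorem \ref{thm:hom} shows that the Evans--Krylov estimate also fails for positively homogeneous operators when $d\ge3$.

Thin transition layers also appear in the work of Dong and Wang \cite{DW} on convection in layered porous media. They treat the directions along the layers separately from the direction across them. Tangential derivatives obey bounds that ignore the layering, and the remaining derivatives are recovered from the equation. In particular, a thin transition layer is uniformly regular along the interface, although the velocity changes by an amount of order one across it. For \eqref{eq:main}, a classical argument with a similar separation gives a Hessian bound that is exponential in the number of time layers. We show that this growth occurs. One time layer creates a thin transition layer in space. The next diffuses along it, which leaves its width intact. Afterwards the tangential direction is changed and the process starts again.

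The new ingredient that makes the repetition possible is a correction lemma. Near a nondegenerate cubic polynomial the Hessian determines the position, so a convex function of the Hessian can serve as a control that depends on the position. Fitting an operator to a prescribed function is in the spirit of \cite{NV08}. Removing an error on a sequence of shrinking time intervals goes back to Lebeau and Robbiano \cite{LR95}. Singularities in which each scale amplifies the next were built for fluid equations by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}.

Section 2 describes the layered model and its rescalings. Section 3 contains the preliminary estimates. The transition layer and the singular solution are constructed in Section 4, and Section 5 lists what remains open. The correction lemma is proved in the Appendix.

\section{The layered Bellman model}

Throughout, $d\ge2$ and points of $\R^d$ are denoted by $z$. We write $\Sym$ for the symmetric $d\times d$ matrices, $a:M=\tr(aM)$, and $\cQ$ for the polynomials in $z$ of degree at most two.

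\subsection{The equation}
For $0<\lambda\le\Lambda$, let $\cB(\lambda,\Lambda)$ be the set of functions
\begin{equation}\label{eq:bellman}
F(M)=\sup_{(a,c)\in\mathcal A}(a:M+c),\qquad M\in\Sym,
\end{equation}
where $\mathcal A\subset\Sym\times\R$ is nonempty and bounded, and $\lambda I\le a\le\Lambda I$ on $\mathcal A$. We call the matrices $a$ the \emph{diffusion matrices} of $F$ and the numbers $c$ its \emph{costs}. Such an $F$ is convex, and
\begin{equation}\label{eq:ell}
\lambda\tr N\le F(M+N)-F(M)\le\Lambda\tr N\qquad\text{for }N\ge0 .
\end{equation}
A \emph{layer} is a time interval on which $H(t,\cdot)$ equals one fixed function of the form \eqref{eq:bellman}. Solutions are continuous in time across the interfaces.

We use the following standard facts \cite{CIL,W92}. For bounded, uniformly continuous data, $u_t=F(D^2u)$ has a unique viscosity solution that is bounded and uniformly continuous on finite time intervals. Such solutions obey the comparison principle, and they are of class $C^{1,2}$ for $t>0$. We work in the space
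\[
\cX=\{v+q:\ v\text{ bounded and uniformly continuous},\ q\in\cQ\}.
\]
The solution with data $v+q$ is obtained by solving with data $v$ and the operator $F(\cdot+D^2q)$, and then adding $q$.

\subsection{Rescaling}
The operator will be chosen one layer at a time, according to the current state of the solution.

\begin{definition}
A \emph{procedure with scales $(A,\mu)$}, where $A$ is an invertible matrix and $\mu>0$, assigns to each $u_0$ in a subset of $\cX$ a finite sequence of layers and a polynomial $q\in\cQ$. It \emph{leads} $u_0$ to
\begin{equation}\label{eq:lead}
v(z)=\mu^{-1}\big(u(T_0,b+Az)-q(z)\big),
\end{equation}
where $u$ is the solution with data $u_0$ and $T_0\ge 0$ is the total duration. The point $b\in\R^d$, the number of layers and their durations must not depend on $u_0$. The ellipticity constants, the costs and the coefficients of $q$ must obey bounds that do not depend on $u_0$.
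\end{definition}

Procedures can be composed. Indeed, evolving the function $v$ in \eqref{eq:lead} with an operator $F$ amounts to continuing $u$ with the operator
\begin{equation}\label{eq:conj}
M\mapsto\mu F\big(\mu^{-1}(A^TMA-D^2q)\big),
\end{equation}
whose diffusion matrices are $AaA^T$. The composition of procedures with scales $(A,\mu)$ and $(A',\mu')$ has scales $(AA',\mu\mu')$.

\section{Preliminary Estimates}

\subsection{Estimates along the layers}
Translations in space preserve the layered equation, while translations in time are available only inside a layer. This gives the following bound, whose proof is classical \cite{K80}.

\begin{proposition}\label{prop:upper}
Suppose that $H(t,\cdot)\in\cB(\lambda,\Lambda)$ and $H(t,0)=0$. If $u_0$ is bounded and $|D^2u_0|\le L_0$, then in the $n$-th layer
\[
-L_0I\le D^2u\le(2d\Lambda/\lambda)^nL_0I .
\]
\end{proposition}

\begin{proof}
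By convexity, $\frac12\big(u(t,z+e)+u(t,z-e)+L_0|e|^2\big)$ is a supersolution for every $e\in\R^d$. It lies above $u$ at $t=0$, and the lower bound follows.

Suppose that $|D^2u|\le L$ at the initial time $t'$ of a layer, with $L\ge L_0$. Then $u(t')+d\Lambda L(t-t')$ is a supersolution. Comparing $u$ with its time translates gives $u_t\le d\Lambda L$ in the layer. By \eqref{eq:ell}, $u_t\ge\lambda\tr(D^2u+LI)-d\Lambda L$. Hence $D^2u\le(2d\Lambda/\lambda)LI$.
\end{proof}

\subsection{Weighted estimates}
Let $\jz=(1+|z|^2)^{1/2}$ and
\[
\|v\|=\sup_{z\in\R^d}|v(z)|e^{-\jz}.
\]

\begin{lemma}\label{lem:barrier}
Let $u$ solve $u_t=F(D^2u)$ on $(0,\tau]$, with $F\in\cB(\lambda,\Lambda)$ and data in $\cX$. Let $U$ be continuous on $[0,\tau]\times\R^d$, of class $C^{1,2}$ for $t>0$, and of polynomial growth. Suppose that $\kappa\ge1$ and
\[
|u-U|\le\delta_0+\delta_1e^{\kappa\jz}\ \text{ at }t=0,\qquad
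|U_t-F(D^2U)|\le\eta_0+\eta_1e^{\kappa\jz},
\]
with nonnegative constants $\delta_i,\eta_i$. Then
\[
|u-U|\le\delta_0+\eta_0t+(\delta_1+\eta_1t)\,e^{\kappa\jz+(d+1)\Lambda\kappa^2t}.
\]
\end{lemma}

\begin{proof}
The function $e^{\kappa\jz}$ is convex, and its Laplacian is at most $(d+1)\kappa^2e^{\kappa\jz}$. So the right-hand side $\Psi$ of the conclusion satisfies $D^2\Psi\ge0$ and $\Psi_t\ge\Lambda\Delta\Psi+\eta_0+\eta_1e^{\kappa\jz}$. By \eqref{eq:ell}, $U+\Psi$ is a supersolution and $U-\Psi$ is a subsolution. Increase $\delta_1$ and $\eta_0$ slightly. The differential inequalities become strict, and $|u-U|<\Psi$ at $t=0$ and for large $|z|$. There can then be no first point of contact.
\end{proof}

With $\kappa=1$ we obtain
\begin{equation}\label{eq:stab}
\|u(t)-U(t)\|\le e^{(d+1)\Lambda t}\Big(\|u(0)-U(0)\|+t\sup_{(0,t]}\|U_t-F(D^2U)\|\Big).
\end{equation}
We also need the effect of a magnification. If $\|w\|\le1$, $|w|\le\delta$ on $B_1$, and $|A|\le r\le\frac12$, then
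\begin{equation}\label{eq:zoom}
\|w\circ A\|\le\delta+e^{1-1/(2r)} .
\end{equation}
Indeed, $|w(Az)|\le\delta$ for $|z|\le1/r$, and $\langle Az\rangle-\jz\le1-|z|/2$ for all $z$.

\subsection{Estimates near cubic forms}
A homogeneous cubic polynomial $P$ is \emph{nondegenerate} if $\partial_eP\not\equiv0$ for all $e\ne0$. Equivalently, the linear map $z\mapsto D^2P(z)$ is injective. The following correction lemma is proved in the Appendix.

\begin{lemma}\label{lem:correct}
Let $\mathcal K$ be a compact set of nondegenerate cubic forms and let $n\ge3$. There is $\eps_1>0$ with the following property. Let $P\in\mathcal K$ and $\delta>0$. Let $\Phi$ be a polynomial of degree at most $n$ such that $\Delta\Phi$ is affine and $\|\Phi-P\|\le\eps_1$. Then there is a procedure with scales $(I,1)$ that leads every $u_0\in\cX$ with $\|u_0-P\|\le\eps_1$ to a function $v$ with
\[
\|v-\Phi\|\le1,\qquad |v-\Phi|\le\delta\ \text{ on }B_1 .
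\]
\end{lemma}

Repeated corrections allow us to pass from any nondegenerate form to any other.

\begin{lemma}\label{lem:steer}
Let $P,P'$ be nondegenerate cubic forms and let $n\ge3$. There are $\eps_1,r_1>0$ and a procedure with scales $(r_1I,r_1^3)$ that leads every $u_0\in\cX$ with $\|u_0-P\|\le\eps_1$ to a function $v$ with $\|v-P'\|\le\eps_1$. The conclusion of Lemma \ref{lem:correct} holds at $P'$ with the same $\eps_1$.
\end{lemma}

\begin{proof}
The space of cubic forms has dimension $\binom{d+2}3$. The degenerate forms are a smooth image of the bundle $\{(e,Q):|e|=1,\ \partial_eQ=0\}$, whose dimension is $d-1+\binom{d+1}3\le\binom{d+2}3-2$. The cones over this set with vertices $P$ and $P'$ therefore have measure zero. So for almost every $P''$ the segments $[P,P'']$ and $[P'',P']$ consist of nondegenerate forms. Let $\mathcal K$ be the union of two such segments, and take $\eps_1$ from Lemma \ref{lem:correct}.

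Choose forms $P=P^0,P^1,\dots,P^J=P'$ in $\mathcal K$ with $\|P^{i+1}-P^i\|\le\eps_1$. Choose $r\le\frac12$ and $\delta>0$ with $r^{-3}(\delta+e^{1-1/(2r)})\le\eps_1$. If $\|u_0-P^i\|\le\eps_1$, apply Lemma \ref{lem:correct} with $\Phi=P^{i+1}$, and replace the result $v$ by $r^{-3}v(rz)$. By \eqref{eq:zoom}, this function is within $\eps_1$ of $P^{i+1}$. After $J$ steps the lemma follows, with $r_1=r^J$.
\end{proof}

\section{Loss of regularity}

We first build a procedure that reproduces a cubic form on a smaller scale with a larger Hessian. We then repeat it infinitely often.

\subsection{Formation of a thin transition layer}
The mechanism is easiest to see in the plane. For $u=x^2y/2$ we have $u_{xx}=y$. A convex function of $u_{xx}$ that bends on the scale $\rho$ therefore adds to $u$ a term $\rho\,\psi(y/\rho)$. This is a transition layer of width $\rho$ along the $x$-axis. Diffusion in $x$ does not widen it, and can bring in a term $x^3$ of unit size from farther away. On a box of size $\rho^{1/3}\times\rho$ the two terms have the same size $\rho$. In dimension $d$, let each coordinate take the role of $x$ once. Lengths then shrink by $\rho^{d-2/3}$ and amplitudes by $\rho^d$, which explains the exponent
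\[
\gamma_d=\frac{3d}{3d-2}<2 .
\]

\begin{proposition}\label{prop:cycle}
Let $\bar\gamma>\gamma_d$. There are a cubic form $P_*$, numbers $\eps_2,c_0>0$, and a procedure with scales $(A,\mu)$ with the following properties.
\begin{enumerate}
\item It leads every $u_0\in\cX$ with $\|u_0-P_*\|\le\eps_2$ to a function $v$ with $\|v-P_*\|\le\eps_2$.
\item We have $A^d=\theta^dI$ and $\mu=\theta^\gamma$, where $0<\theta<1$ and $\gamma<\bar\gamma$.
\item Its first layer is $[0,1]$, and $\inf_{q\in\cQ}\|u(t)-q\|_{L^1(B_1)}\ge c_0$ for $0\le t\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=(x,y)$ with $x\in\R$ and $y=(y_1,\dots,y_{d-1})$. Fix an even integer $m\ge2d+2$. A small parameter $\sigma$ will be chosen last, and we put $\ell=|\log\sigma|^{-2}$. Constants may depend on $m$ but not on $\sigma$.

\emph{Step 1: the profiles.} Let $\varphi$ be smooth and convex, with $\varphi(\xi)=e^\xi$ for $\xi\le0$ and $\varphi$ affine for $\xi\ge1$. Put $\bh(s)=(1,s,\dots,s^{d-2})$ and
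\[
E(s,y)=\varphi\big(y\cdot\bh(s)-s^m\big),\qquad \psi(y)=\int_\R E(s,y)\,ds .
\]
For $|s|\ge C\langle y\rangle$ the argument of $\varphi$ is at most $-s^m/2$. Hence every derivative of $E$, including $E$ itself, obeys a bound
\begin{equation}\label{eq:E}
|D^iE(s,y)|\le C_i\langle y\rangle^{C_i}\langle s\rangle^{-3}.
\end{equation}
Let $\Gamma(x)=(4\pi)^{-1/2}e^{-x^2/4}$, and let $f$ be the convolution of $\Gamma$ with $-x^{m+2}/((m+1)(m+2))$. Then $f'''(1)=-m\int\Gamma(s)(1+s)^{m-1}ds<0$. Define
\[
P_0=\frac{f'''(1)}6\,x^3+\frac{\Gamma(1)}6\int_\R\big(y\cdot\bh(s)\big)^3e^{-s^m}ds,
\qquad
P_1=\frac{x^2y_1}2+\sum_{j=1}^{d-1}y_j^3 .
\]
The second term of $P_0$ is $\Gamma(1)$ times the cubic term in the Taylor expansion of $\psi$ at $0$.

The form $P_1$ is clearly nondegenerate. If $\partial_eP_0=0$ with $e=(e_0,e')$, then $e_0=0$. Moreover $0=\partial_e^2\partial_{y_1}P_0=\Gamma(1)\int(e'\cdot\bh)^2e^{-s^m}ds$, so $e'=0$. Thus $P_0$ is nondegenerate too. Let $S$ be the matrix of a cyclic permutation of all $d$ coordinates, and put $P_*=P_0\circ S$.

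Finally, let
\begin{align*}
Z&=\sum_{j=1}^{d-1}\frac{y_jx^{j+1}}{j(j+1)}-\frac{x^{m+2}}{(m+1)(m+2)},\\
\Phi_*&=P_1+\sum_{j=2}^{d-1}\frac{\operatorname{Im}(x+iy_j)^{j+2}}{j(j+1)(j+2)}-\frac{\operatorname{Re}(x+iy_1)^{m+2}}{(m+1)(m+2)} .
\end{align*}
The polynomial $\Phi_*-P_1$ is harmonic and has only terms of degree at least four. Every monomial of $\Phi_*-Z$ has degree at least two in $y$.

\emph{Step 2: preparation.} Take $\eps_1$ and $r_1$ from Lemma \ref{lem:steer} with $P=P_*$, $P'=P_1$ and $n=m+2$. We begin with the heat equation on $[0,1]$. By \eqref{eq:stab},
\[
\|u(t)-P_*-t\Delta P_*\|\le e^{d+1}\eps_2,\qquad 0\le t\le 1 .
\]
Since $P_*\notin\cQ$, we can fix $\eps_2\le e^{-d-1}\eps_1$ so small that (3) holds. We subtract the affine function $\Delta P_*$ and use Lemma \ref{lem:steer} to come within $\eps_1$ of $P_1$.

Fix $r_0>0$ so small that $\Phi(z)=r_0^{-3}\Phi_*(r_0z)$ satisfies $\|\Phi-P_1\|\le\eps_1$. Apply Lemma \ref{lem:correct} with this $\Phi$ and $\delta=\sigma^{m+7}$, and call the result $v$. Put $u_1=\mu_1^{-1}v\circ A_1$, where
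\[
A_1=r_0^{-1}\operatorname{diag}\big(\ell,(\ell\sigma)^m,(\ell\sigma)^{m-1},\dots,(\ell\sigma)^{m+2-d}\big),\qquad \mu_1=r_0^{-3}\ell^{m+2}.
\]
Under this rescaling the part $Z$ of $\Phi_*$ becomes
\[
Z_\sigma(x,y)=Z\big(x,\sigma^my_1,\sigma^{m-1}y_2,\dots,\sigma^{m+2-d}y_{d-1}\big).
\]
The part $\Phi_*-Z$ becomes a polynomial of norm at most $C\ell^{-m-2}(\ell\sigma)^{2(m+2-d)}$. This is at most $C\sigma^{m+6}$, because $m\ge2d+2$. By \eqref{eq:zoom}, the contribution of $v-\Phi$ has norm at most $\mu_1^{-1}(\sigma^{m+7}+e^{1-r_0/(2\ell)})$. Therefore
\begin{equation}\label{eq:u1}
\|u_1-Z_\sigma\|\le C\sigma^{m+6}.
\end{equation}
Note that $\partial_x^2Z_\sigma=\sigma^m\big(y\cdot\bh(x/\sigma)-(x/\sigma)^m\big)$.

\emph{Step 3: creation of the transition layer.} Let $\nu=\sigma^{m+6}$. We evolve $u_1$ for a time $\sigma^4$ with the operator
\[
F_1(M)=\nu\tr M+\sigma^m\varphi(\sigma^{-m}M_{11}).
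\]
It has the form \eqref{eq:bellman}, and its upper ellipticity constant is bounded independently of $\sig# ma$. As an approximate solution we take $U=Z_\sigma+t\sigma^mE(x/\sigma,y)$. With $\xi=y\cdot\bh(x/\sigma)-(x/\sigma)^m$,
\[
U_t-F_1(D^2U)=\sigma^m\big[\varphi(\xi)-\varphi\big(\xi+t\sigma^{-2}E_{ss}(x/\sigma,y)\big)\big]-\nu\Delta U .
\]
By \eqref{eq:E}, the norm of this residual is at most $C\sigma^{m+2}$ for $t\le\sigma^4$. So \eqref{eq:stab} and \eqref{eq:u1} show that the resulting function $u_2$ satisfies
\begin{equation}\label{eq:u2}
\|u_2-Z_\sigma-\sigma^{m+4}E(x/\sigma,y)\|\le C\sigma^{m+6}.
\end{equation}

\emph{Step 4: diffusion along the transition layer.} We evolve $u_2$ for a unit time with
\[
F_2(M)=M_{11}+\nu(M_{22}+\dots+M_{dd}),
\]
and call the result $u_3$. The approximate solution is now $U=e^{t\partial_x^2}\big[Z_\sigma+\sigma^{m+4}E(x/\sigma,y)\big]$. Its residual $-\nu\Delta_yU$ has norm at most $C\nu$. By \eqref{eq:E} and the Lipschitz continuity of $\Gamma$,
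\[
e^{\partial_x^2}\big[E(x/\sigma,y)\big]=\sigma\int_\R\Gamma(x-\sigma s)E(s,y)\,ds
=\sigma\Gamma(x)\psi(y)+O\big(\sigma^2\langle y\rangle^C\big).
\]
Combining this with \eqref{eq:stab} and \eqref{eq:u2}, we find
\begin{equation}\label{eq:u3}
u_3=f(x)+\sum_{j=1}^{d-1}\sigma^{m+1-j}y_jf_j(x)+\sigma^{m+5}\Gamma(x)\psi(y)+R,\qquad\|R\|\le C\sigma^{m+6}.
\end{equation}
Here the $f_j$ are polynomials that do not depend on $\sigma$.

\emph{Step 5: magnification.} Put
\[
A_2=\ell\operatorname{diag}\big(\sigma^{(m+5)/3},1,\dots,1\big),\qquad\mu_2=\ell^3\sigma^{m+5},\qquad b_2=(1,0,\dots,0).
\]
Let $q$ be the Taylor polynomial of degree two at $b_2$ of
\[
f(x)+\sum_j\sigma^{m+1-j}y_jf_j(x)+\sigma^{m+5}\Gamma(1)\psi(y),
\]
and let $u_4(z)=\mu_2^{-1}(u_3-q)(b_2+A_2z)$. The cubic Taylor terms of $f$ and of $\sigma^{m+5}\Gamma(1)\psi$ give exactly $P_0$. The other contributions to $u_4$ have the following norms, up to constants.
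\begin{itemize}
\item The Taylor remainders of $f$ and $\psi$ beyond degree three: $\ell$.
\item The terms of degree at least three in $\sigma^{m+1-j}y_jf_j$: $\sigma^{m+2-d-(m+5)/3}$. The exponent is $(2m+1)/3-d>0$.
\item The term $\sigma^{m+5}(\Gamma(x)-\Gamma(1))\psi(y)$: $\ell^{-2}\sigma^{(m+5)/3}$.
\item The remainder $R$: $\ell^{-3}\sigma$. Here we use $\langle b_2+A_2z\rangle\le1+\jz$.
\end{itemize}
All of these tend to zero with $\sigma$, uniformly in $u_0$. For small $\sigma$ the function $v=u_4\circ S$ therefore satisfies $\|v-P_*\|\le\eps_2$. This proves (1).

\emph{Step 6: the scales.} The whole procedure has scales $A=DS$ and $\mu=r_1^3\mu_1\mu_2$, where $D=r_1A_1A_2$ is diagonal and positive. Since $S$ is a cycle of length $d$, we have $A^d=(\det D)I$. Put $\theta=(\det D)^{1/d}$. As $\sigma\to0$,
\[
\mu=\sigma^{m+5+o(1)},\qquad\theta^d=\sigma^{n_m+o(1)},\qquad n_m=\frac{m+5}3+\sum_{j=1}^{d-1}(m+1-j).
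\]
Thus $\theta\to0$ and $\gamma=\log\mu/\log\theta\to d(m+5)/n_m$. The last quantity tends to $\gamma_d$ as $m\to\infty$. We obtain (2) by taking $m$ large and then $\sigma$ small. Once $\sigma$ is fixed, all layers have ellipticity constants that are independent of $u_0$.
\end{proof}

\subsection{Blow-up of the Hessian}
Let $\alpha$ and $p$ satisfy \eqref{eq:range}. This condition says that
\[
\bar\gamma:=\min\{1+\alpha,\ 2-(d+2)/p\}>\gamma_d .
\]
We apply Proposition \ref{prop:cycle} with this $\bar\gamma$. Let $T_0$ be the duration of the procedure, $n_0$ its number of layers, and $b$ its translation. Put
\[
\beta=\mu\theta^{-2}=\theta^{\gamma-2}>1 .
\]

Choose $u^{(0)}\in C_c^\infty(\R^d)$ with $\|u^{(0)}-P_*\|\le\eps_2$, by cutting off $P_*$ far from the origin. The procedure can be applied indefinitely. It gives solutions $u^{(k)}(t,z)$ on $[0,T_0]$ and polynomials $q_k\in\cQ$ with uniformly bounded coefficients such that
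\[
u^{(k+1)}(0,z)=\mu^{-1}\big(u^{(k)}(T_0,b+Az)-q_k(z)\big).
\]
Let $t_0=0$, $z_0=0$, $\pi_0=0$, and define $t_k\in\R$, $z_k\in\R^d$ and $\pi_k\in\cQ$ by
\[
t_{k+1}=t_k+\theta^{2k}T_0,\qquad z_{k+1}=z_k+A^kb,\qquad
(\pi_{k+1}-\pi_k)(z_{k+1}+A^{k+1}z)=\mu^kq_k(z).
\]
The matrices $G_k=\theta^{-k}A^k$ are periodic in $k$, so they and their inverses are bounded. Hence $t_k\to T<\infty$, $z_k\to z_*$, and $|D^2\pi_k|\le C\beta^k$. The formula
\[
(u-\pi_k)(t_k+\theta^{2k}t,\,z_k+A^kz)=\mu^ku^{(k)}(t,z),\qquad0\le t\le T_0,
\]
defines a continuous function $u$ on $[0,T)\times\R^d$.

Suppose that $u^{(k)}$ evolves in some layer with the operator \eqref{eq:bellman}. In the corresponding layer, $u$ satisfies
\begin{equation}\label{eq:phys}
u_t=\sup_{(a,c)\in\mathcal A}\big[G_kaG_k^T:(D^2u-D^2\pi_k)+\beta^kc\big].
\end{equation}
The ellipticity constants of \eqref{eq:phys} do not depend on $k$, and its costs are bounded by $C\beta^k$. In each layer we subtract from the operator its value at $M=0$. This changes $u$ by a function of $t$ alone and keeps the costs bounded by $C\beta^k$. We still denote the solution by $u$. It now solves \eqref{eq:main}, and $|u|\le\sup|u^{(0)}(0,\cdot)|$ by the comparison principle.

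Let $\Omega_k=z_k+A^kB_1$ and $I_k=[t_k,t_k+\theta^{2k}]$. The ellipsoids $\Omega_k$ have all axes comparable to $\theta^k$. By part (3) of Proposition \ref{prop:cycle},
\[
\inf_{q\in\cQ}\frac1{|\Omega_k|}\int_{\Omega_k}|u(t)-q|\,dz\ge c\,\theta^{k\gamma}\qquad\text{for }t\in I_k .
\]
Taylor's formula and the Poincar\'e inequality then give, for $t\in I_k$ and $k\ge1$,
\begin{equation}\label{eq:lower}
[Du(t)]_{C^\alpha(\Omega_k)}\ge c\,\theta^{k(\gamma-1-\alpha)},\qquad
\operatorname*{osc}_{\Omega_k}D^2u(t)\ge c\beta^k,\qquad
\frac1{|\Omega_k|}\int_{\Omega_k}|D^2u(t)|\,dz\ge c\beta^k .
\end{equation}
The first bound tends to infinity, because $\gamma<1+\alpha$. The last bound and H\"older's inequality give
\[
\int_{I_k}\int_{\Omega_k}|D^2u|^p\,dz\,dt\ge c\,\theta^{k(d+2-(2-\gamma)p)}\ge c .
\]
The intervals $I_k$ do not overlap, and the sets $I_k\times\Omega_k$ shrink to $(T,z_*)$. Finally, the interval $[0,t_k]$ consists of $kn_0$ layers. We have proved the following theorem.

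\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\alpha$ and $p$ satisfy \eqref{eq:range}. There are constants $0<\lambda\le\Lambda$, a time $T>0$, a point $z_*$, initial data in $C_c^\infty(\R^d)$, and an operator $H$ with the following properties. For every $t<T$ we have $H(t,\cdot)\in\cB(\lambda,\Lambda)$ and $H(t,0)=0$, and $[0,t]$ consists of finitely many layers. The bounded solution of \eqref{eq:main} satisfies, for every $0<r<\sqrt T$:
\begin{enumerate}
\item $\displaystyle\sup_{T-r^2<t<T}[Du(t)]_{C^\alpha(B_r(z_*))}=\infty$;
\item $D^2u\notin L^p\big((T-r^2,T)\times B_r(z_*)\big)$;
\item the supremum of $|D^2u|$ over the first $n$ layers is at least $c\beta_0^n$, for constants $c>0$ and $\beta_0>1$.
\end{enumerate}
In particular, the exponential dependence on the number of layers in Proposition \ref{prop:upper} cannot be improved.
\end{theorem}

\subsection{Positively homogeneous operators}
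The costs in \eqref{eq:phys} are not bounded as $t\to T$. They can be removed on $[0,t_k]$ with one more variable $w\in\R$. On this interval $H(t,M)=\sup_{\mathcal A(t)}(a:M+c)$ with $|c|\le C_*\beta^k$. The function
\[
v_k(t,z,w)=\beta^{-k}u(t,z)+\tfrac12w^2+(C_*+1)t
\]
has $\partial_w^2v_k=1$, and therefore solves
\[
\partial_tv_k=\sup_{(a,c)\in\mathcal A(t)}\big[a:D_z^2v_k+(\beta^{-k}c+C_*+1)\,\partial_w^2v_k\big].
\]
The last coefficient lies in $[1,2C_*+1]$. So this operator has no costs, and its ellipticity constants do not depend on $k$. The $v_k$ are locally bounded uniformly in $k$. By \eqref{eq:lower}, the oscillation of $D^2v_k(t_k)$ over $\Omega_k\times\{0\}$ is at least $c$. Translating $(t_k,z_k,0)$ to the origin and applying a fixed rescaling, we arrive at the following result.

\begin{theorem}\label{thm:hom}
Let $d\ge3$. There are $0<\lambda\le\Lambda$, $c>0$, and solutions $v_k$ in $(-1,0]\times B_1$ of equations
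\[
\partial_tv_k=\sup_{a\in\mathcal A_k(t)}a:D^2v_k,\qquad\mathcal A_k(t)\subset\{\lambda I\le a\le\Lambda I\},
\]
each with finitely many layers, such that $|v_k|\le1$ and
\[
\operatorname*{osc}_{B_{1/k}}D^2v_k(0,\cdot)\ge c\qquad\text{for all }k\ge1 .
\]
Thus the Hessian has no interior modulus of continuity depending only on $d$, $\lambda$, $\Lambda$ and the supremum of the solution.
\end{theorem}

\section{Conclusion and Remarks}

For convex parabolic equations in two or more space dimensions, second derivative estimates require some control of the operator in time. The restriction $d\ge2$ in Theorem \ref{thm:main} is sharp, by the one-dimensional theory \cite{Kr67}. The lower bound for $\alpha$ in \eqref{eq:range} tends to zero as $d\to\infty$. Hence no H\"older exponent for the gradient is valid for all dimensions and all ellipticity constants, just as for nonconvex equations \cite{NV08}.

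Several questions are not settled here. We do not know whether the exponents in \eqref{eq:range} are optimal. For positively homogeneous operators we have disproved the continuity estimate for the Hessian when $d\ge 3$, but not the estimate for its size. Finally, the elliptic laminate $F(z_d,D^2u)=0$ is not covered. Our corrections are chosen from the past of the solution, whereas in the elliptic problem each layer is influenced by those on both sides.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:correct}]
Constants below depend only on $d$, $n$ and $\mathcal K$, and we assume $\eps_1\le1$. Since $P$ is nondegenerate, there is a linear map $\Pi:\Sym\to\R^d$ with $\Pi D^2P(z)=z$. We take the Moore--Penrose inverse, which is bounded uniformly on $\mathcal K$. Put $\Theta(z)=\Pi D^2\Phi(z)$. All norms on polynomials of degree at most $n$ are equivalent, so
\begin{equation}\label{eq:Theta}
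\|\Theta-\operatorname{id}\|_{C^2(\overline B_3)}\le C\eps_1 .
\end{equation}

\emph{One correction.} Suppose that $u_0\in\cX$ satisfies
\begin{equation}\label{eq:hyp}
\|u_0-\Phi\|\le1,\qquad|u_0-\Phi|\le\eps\ \text{ on }\{\jz\le R\},
\end{equation}
where $2\le R\le3$ and $\eps$ is small. Put $\tau=\eps^{1/4}$. We shall find two layers of length $\tau$ and $q\in\cQ$ with $\|q\|\le C\tau$ such that $v=u(2\tau)-q$ satisfies
\begin{equation}\label{eq:concl}
\|v-\Phi\|\le\|u_0-\Phi\|+C\tau,\qquad|v-\Phi|\le\eps^{4/3}\ \text{ on }\{\jz\le R-\tau^{1/4}\}.
\end{equation}

Let $w=\max\{-\eps,\min\{\eps,u_0-\Phi\}\}$. Let $g$ be obtained from $w$ by the Fourier multiplier
\[
-\frac{|\zeta|^2e^{-2\tau|\zeta|^2}}{1-e^{-\tau|\zeta|^2}} .
\]
This multiplier is $\tau^{-1}$ times a fixed Schwartz function of $\sqrt\tau\,\zeta$. Therefore
\begin{equation}\label{eq:g}
e^{2\tau\Delta}w+\int_0^\tau e^{s\Delta}g\,ds=0,\qquad |g|+|Dg|+|D^2g|\le C_1\eps\tau^{-2}.
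\end{equation}
Put $K=2C_1\eps\tau^{-2}=2C_1\eps^{1/2}$ and $h(z)=K|z|^2/2+g(z)$. Then $D^2h\ge\frac K2I$, and $|Dh|\le4K$ on $\overline B_3$.

We now write $h$ as a convex function of $\Theta$. For $z\in\overline B_3$ let $p(z)=D\Theta(z)^{-T}Dh(z)$, so that $|p(z)|\le8K$. Define
\[
G(\xi)=\sup_{z\in\overline B_3}\big[h(z)+p(z)\cdot(\xi-\Theta(z))\big],\qquad\xi\in\R^d .
\]
For fixed $z$, the function $z'\mapsto h(z')-p(z)\cdot\Theta(z')$ has a critical point at $z'=z$. By \eqref{eq:Theta} its Hessian is at least $(\frac12-C\eps_1)KI$ on $\overline B_3$. For small $\eps_1$ it is thus convex, and $z$ is its minimum point. It follows that
\begin{equation}\label{eq:G}
G(\Theta(z))=h(z)\quad\text{on }\overline B_3,\qquad\operatorname{Lip}G\le8K .
\end{equation}
For small $\eps$, the operator $F(M)=\tr M+G(\Pi M)$ belongs to $\cB(\frac12,2)$ and has costs bounded by $CK$. We use the heat equation on $[0,\tau]$ and the operator $F$ on $[\tau,2\tau]$.

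As an approximate solution we take $U=\Phi+t\Delta\Phi+W$, where, with $t_+=\max\{t-\tau,0\}$,
\[
W(t)=e^{t\Delta}w+\int_0^{t_+}e^{s\Delta}g\,ds+\frac K2\big(t_+|z|^2+d\,t_+^2\big).
\]
Since $\Delta\Phi$ is affine, $U$ solves the heat equation in the first layer. In the second layer $W_t-\Delta W=h$ and $|D^2W|\le C\eps\tau^{-1}$, and
\[
U_t-F(D^2U)=h-G(\Theta+\Pi D^2W).
\]
By \eqref{eq:G}, this residual is at most $C\eps^2\tau^{-3}$ in absolute value on $\overline B_3$. Elsewhere it is at most $Ce^{\jz}$. At $t=0$, the difference $u-U$ vanishes on $\{\jz\le R\}$ and is at most $e^{\jz}$ in absolute value elsewhere.

Let $\kappa=\tau^{-1/2}$. Where $\jz\ge R$ we have $e^{\jz}\le e^3e^{\kappa(\jz-R)}$. Applying Lemma \ref{lem:barrier} in each of the two layers, we obtain
\[
|u(2\tau)-U(2\tau)|\le C\eps^2\tau^{-2}+Ce^{\kappa(\jz-R)} .
\]
On $\{\jz\le R-\tau^{1/4}\}$ the right-hand side is at most $C\eps^{3/2}+C\exp(-\eps^{-1/16})$, which is less than $\eps^{4/3}$ for small $\eps$. By \eqref{eq:g}, $U(2\tau)=\Phi+q$ with
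\[
q=2\tau\Delta\Phi+\frac K2\big(\tau|z|^2+d\tau^2\big),\qquad\|q\|\le C\tau .
\]
This proves the second part of \eqref{eq:concl}. The first part follows from \eqref{eq:stab} with the stationary approximate solution $\Phi$, whose residual has norm at most $C$ in both layers.

\emph{Iteration.} If $\|u_0-P\|\le\eps_1$, then $\|u_0-\Phi\|\le2\eps_1$. So \eqref{eq:hyp} holds with $R=3$ and $\eps=\eps^{(0)}:=2e^3\eps_1$. Put $\eps^{(j+1)}=(\eps^{(j)})^{4/3}$, and choose $\eps_1$ so small that
\[
\sum_j(\eps^{(j)})^{1/16}\le1,\qquad2\eps_1+C\sum_j(\eps^{(j)})^{1/4}\le1 .
\]
By \eqref{eq:concl}, the correction can be repeated with $\eps=\eps^{(j)}$ for every $j$. The radius $R$ stays at least $2$, and the weighted distance to $\Phi$ stays at most $1$. We stop when $\eps^{(j)}\le\delta$, and note that $B_1\subset\{\jz\le2\}$. The number of layers, their durations, and the bounds on the costs and on the subtracted polynomials do not depend on $u_0$.
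\end{proof}

\end{document}
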